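# Completions and Strong Neighborhood Completeness for Locally Tabular Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally finite variety of modal algebras is closed under completions: each member embeds into the complex algebra of a neighborhood frame with the same universal theory. Hence every locally tabular normal polymodal logic is strongly complete for neighborhood semantics, for local and global consequence and for any number of variables. No elementarity or canonicity is assumed, and the statement is false for Kripke frames. A topological version follows for all intermediate logics of finite depth. We also construct locally finite varieties of Heyting algebras and of monotonic Boolean algebra expansions that are not closed under completions of any kind.

## 1 Introduction

A modal logic is strongly complete if its frames satisfy all consistent sets of formulas, including the infinite ones. The usual route to this property is canonicity, and Fine's theorem [4] supplies canonicity whenever a logic is determined by an elementary class of Kripke frames.

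Yamamoto [22] extended Fine's theorem to classes of monotonic neighborhood frames that are elementary in coalgebraic predicate logic (CPL). For a normal logic, however, canonicity already gives strong Kripke completeness. One would like to know how much further neighborhood frames reach.

The closest general results are those of Surendonk and Shehtman. Surendonk proved neighborhood canonicity for non-iterative logics [19], and for logics with even axioms and the finite model property [20]. Shehtman [18] proved strong neighborhood completeness, for local consequence, of all Kripke complete extensions of K4 and of certain acyclic polymodal logics. He also showed that the finite model property does not suffice in general. Global consequence is more demanding, since it requires every algebra of the logic to have a completion in the same variety. See [10] for such completion problems and [12] for negative results.

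In this article we show that local tabularity alone suffices for normal logics. Finitely generated varieties are canonical [7], but locally finite ones need not be [9, §6]. Nevertheless, each algebra $A$ in a locally finite variety of modal algebras lies in a complete atomic subalgebra of an ultrapower of $A$. The table lists our results.

| Locally finite varieties of | Closed under completions | Reference |
|---|---|---|
| modal algebras | always, using neighborhood frames | Theorem 5.1 |
| tense algebras, KB-algebras | always, using Kripke frames | Corollary 5.2 |
| Heyting algebras of finite depth | always, using topological spaces | Corollary 5.2 |
| Heyting algebras | not always | Theorem 6.1 |
| monotonic Boolean algebra expansions | not always | Theorem 6.2 |

The positive theorem cannot be obtained by choosing neighborhoods on the set of maximal consistent sets. For each $h$ there is a locally tabular logic with a countable consistent set that needs at least $\beth_h$ worlds (Example 5.5). Above K4 the theorem also has a converse (Corollary 5.3).

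The proof uses two earlier ideas. Locating a powerset algebra inside a larger algebra by first-order compactness goes back to Surendonk [19]. We iterate this along a decomposition of finite frames, which is a directed version of bounded shrub-depth [6]. For undirected graphs, related characterizations are due to Dreier, Mählmann and Toruńczyk [3] and to Mählmann [13]. Our final step in obtaining it is modeled on the Flipper game [5]. The decomposition is only a tool here, and we prove it in full to keep the article self-contained.

In §2 we fix terminology. In §3 we decompose frames, and in §4 we prove the two lemmas that build completions. These are applied in §5. The counterexamples are in §6.

## 2 Preliminaries

### 2.1 Languages and structures

We use unary modalities $\Box_a$, with duals $\Diamond_a$, indexed by a finite set $I$. A logic is *locally tabular* if there are finitely many inequivalent formulas in each finite set of variables. A neighborhood frame $F$ has maps $N_a:F\to\mathscr P(\mathscr P(F))$. Its *complex algebra* $F^+$ is $\mathscr P(F)$ with $\Box_aX=\{w\mid X\in N_a(w)\}$. Kripke frames are a special case. Frames are nonempty, and *subframe* means induced subframe.

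**Definition 2.1.** Let $L$ be a monotonic logic, and let $\Gamma,\Delta$ be sets of formulas in any number of variables. The pair $(\Gamma,\Delta)$ is *consistent* if no formula $\neg\bigwedge\Delta_0$, with $\Delta_0\subseteq\Delta$ finite, follows from $L\cup\Gamma$ by modus ponens and the monotonicity rule. We call $L$ *strongly neighborhood complete* if each consistent pair has a model, on a neighborhood frame validating $L$, in which $\Gamma$ holds everywhere and $\Delta$ holds at some point.

### 2.2 Algebraic concepts

A *BAM* is a Boolean algebra with monotonic operations $\Box_a$. It is a *modal algebra* if the $\Diamond_a$ preserve finite joins. We call a BAM *full* if its Boolean reduct is complete and atomic. Up to isomorphism, the nontrivial full BAMs are the complex algebras of monotonic neighborhood frames. A variety is *closed under completions* if each member embeds into a member that is a complete lattice. Embeddings need not preserve infinite joins.

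**Proposition 2.2.** *A monotonic logic $L$ is strongly neighborhood complete if and only if each $L$-algebra embeds into a full $L$-algebra.*

*Proof.* Given a consistent pair, take the Lindenbaum algebra modulo $\Gamma$. In a suitable ultrapower, $\Delta$ has a nonzero lower bound. Embedding that ultrapower into a full $L$-algebra gives the model. Conversely, let $\Gamma$ describe the operation tables of $A$. For each nonzero $b\in A$ take a model of $(\Gamma,\{p_b\})$. Then $A$ embeds into the product of the resulting complex algebras. ∎

We use the following standard facts.

**(F1)** A class of algebras of finite signature generates a locally finite variety if and only if, for each $k$, the sizes of its $k$-generated subalgebras have a finite bound [15].

**(F2)** An extension of K4 of finite depth is locally tabular. Any other extension of K4 has finite frames of arbitrarily large depth. Varieties of Heyting algebras of finite depth are locally finite. See [1, 14, 16].

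**(F3)** Let $A$ be a common subalgebra of $B$ and $C$. Suppose each finite system of equations and inequations over $A$ that is solvable in $C$ is solvable in $B$. Then $C$ embeds over $A$ into an ultrapower of $B$ [2].

**(F4)** A monotonic map $T$ on a complete lattice has a least fixed point $x$ [21]. If $U$ commutes with $T$, then $Ux$ is also fixed, so $x\le Ux$.

## 3 Model theory of locally tabular frames

All frames in this section are Kripke frames.

**Convention 3.1.** Fix a locally finite variety $\mathcal V$ of modal algebras. Let $\mathcal K$ be the class of subframes of finite frames $F$ with $F^+\in\mathcal V$. There is a function $\nu$ such that, for $G\in\mathcal K$, any $k$ elements of $G^+$ generate fewer than $\nu(k)$ elements. To see this, use the domain of $G$ as one more generator in $F^+$, as in [17].

Call a possibly infinite frame *admissible* if all its finite subframes are in $\mathcal K$. Subframes and ultraproducts of admissible frames are admissible. Put
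$$\rho(x,y)=\{a\in I\mid xR_ay\}.$$
A subalgebra that contains $\{y\}$ contains every set $\{x\mid\rho(x,y)=\alpha\}$.

### 3.1 Cuts

**Definition 3.2.**

(i) A point $x$ *splits* a set $Q$ if $\rho(x,\cdot)$ is not constant on $Q$.

(ii) A *cut* is a set $Z$ that has a partition into finitely many *pieces*, none of which is split by a point outside $Z$.

(iii) Let $\pi$ be a finite partition of a frame. A *$\pi$-chain* of length $n\ge1$ is a sequence $(Q_0,\dots,Q_{n-1},z)$ in which each $Q_i$ is a two-element subset of a block of $\pi$, both points of $Q_{i+1}$ split $Q_i$, and the *endpoint* $z$ splits $Q_{n-1}$.

**Lemma 3.3.** *Let $X$ be a subset and $\pi$ a finite partition of an admissible frame. There is a cut $Z\supseteq X$ such that each point of $Z\setminus X$ is the endpoint of a $\pi$-chain of length less than $\nu(2)$ with $Q_0\subseteq X$.*

*Proof.* The pieces of stage $0$ are the nonempty intersections of $X$ with blocks of $\pi$. At stage $i+1$, take all unused points that split some piece of stage $i$. Group them into pieces according to their block and to which pieces of stage $i$ they split. Each stage has finitely many pieces, and a point never used splits no piece.

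Let $z$ be used at stage $n\ge1$. There are pieces $P_0,\dots,P_n\ni z$, with $P_i$ of stage $i$, such that every point of $P_{i+1}$ splits $P_i$. No point of $P_j$ with $j>i+1$ splits $P_i$.

Two nonconstant functions $f,g$ on a set are both nonconstant on some pair. Indeed, take $f(u)\ne f(v)$. If $g(u)=g(v)$, take $w$ with $g(w)\ne g(u)$ and use $\{u,w\}$ or $\{v,w\}$. Working downward from $z$, we therefore obtain a $\pi$-chain with $Q_i\subseteq P_i$.

In the subframe $\bigcup_{i<n}Q_i$, generate a subalgebra from $Q_0$ and a set containing exactly one point of each $Q_i$. If this subalgebra contains $Q_0,\dots,Q_i$, it contains both singletons of $Q_i$. It then contains $Q_{i+1}$, which is the set of remaining points that split $Q_i$. Hence $n<\nu(2)$. So there are finitely many pieces, and their union is the required cut. ∎

**Lemma 3.4.** *No admissible frame contains points $u_i^t$, for $0\le i\le n$ and $t<\omega$, where $n\geq1$, with all of the following properties.*

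(a) *For each $i<n$ there are $\alpha_i,\beta_i,\gamma_i$, not all equal, such that*
$$\rho(u_{i+1}^s,u_i^t)=\begin{cases}\alpha_i&s\le t-2,\\ \beta_i&s=t,\\ \gamma_i&s\ge t+2.\end{cases}$$

(b) *For each $i$, the map $t\mapsto u_i^t$ is injective.*

(c) *Either $u_n^t=u_0^{t+1}$ for all $t$, or $u_0^t=u_n^{t+1}$ for all $t$.*

*Proof.* Suppose there are such points, and restrict to those with $t\le H$, for large $H$. Replacing $t$ by $H-t$ exchanges $\alpha_i$ with $\gamma_i$ and exchanges the alternatives in (c). So we may assume one of the following.

(A) $\alpha_i=\gamma_i$ for all $i$, and $u_n^t=u_0^{t+1}$.

(B) There are $j<n$ and $a\in\gamma_j\setminus\alpha_j$.

Put $m=2n+4$. Let $B$ be the subalgebra generated by the sets $U_i^e=\{u_i^t\mid t\equiv e \bmod m\}$ and the singletons $\{u_i^t\}$ with $t<m$. The number of generators does not depend on $H$. Say that row $i$ is *known up to $T$* if $\{u_i^t\}\in B$ for all $t\le T$.

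Suppose row $i<n$ is known up to $T$. For $t\le T$, the algebra $B$ contains
$$J_t=\{u_{i+1}^s\mid s\equiv t \bmod 2,\ \rho(u_{i+1}^s,u_i^t)\ne\alpha_i\}.$$
If $\alpha_i=\gamma_i$, then $J_t=\{u_{i+1}^t\}$, so row $i+1$ is known up to $T$. Otherwise, for $t\le T-2$, the set $J_t\setminus J_{t+2}$ is $\{u_{i+1}^t\}$ if $\beta_i\ne\alpha_i$, and is $\{u_{i+1}^{t+2}\}$ if $\beta_i=\alpha_i$. So row $i+1$ is always known up to $T-2$.

In case (B), row $j$ gives more. Suppose it is known up to $T$, where $T+m\le H$. For each $e\le T+m$, the set $Y_e=\{u_j^t\in U_j^e\mid t\ge e\}$ is in $B$. For $2\le s\le T+m-2$, condition (a) gives
$$\{u_{j+1}^s\}=(U_{j+1}^s\cap\Diamond_aY_{s-2})\setminus\Diamond_aY_{s+2}.$$
So row $j+1$ is known up to $T+m-2$.

Now let row $0$ be known up to $T$, where $m-1\le T\le H-m$. Then row $n$ is known up to $T$ in case (A), and up to $T+m-2n=T+4$ in case (B). In both cases row $0$ is known up to $T+1$. Thus $|B|\ge H-m$, contradicting Convention 3.1 for large $H$. ∎

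**Proposition 3.5.** *For every infinite subset $X$ of an admissible frame there is a cut $Z$ such that $X\cap Z$ and $X\setminus Z$ are both infinite.*

*Proof.* Suppose not. Call a three-element set *$\pi$-linked* if some $\pi$-chain of length less than $\nu(2)$ has two of its points as $Q_0$ and the third as endpoint.

Every infinite $Y\subseteq X$ contains a $\pi$-linked triple. To see this, divide $Y$ into two infinite halves and apply Lemma 3.3 to one of them. The resulting cut must meet the other half. By Ramsey's theorem, $Y$ therefore has an infinite subset all of whose triples are $\pi$-linked.

We choose distinct points $x_t$ and decreasing infinite sets $X_t\subseteq X$. At step $t$, let $S_t$ be the finite set of points in the chains fixed so far. Let $\pi_t$ classify points $y$ by $(\rho(s,y))_{s\in S_t}$. Choose $X_t$ with all triples $\pi_t$-linked, and choose a new point $x_t\in X_t$. For all $r<s<t$, fix a $\pi_r$-chain linking $\{x_r,x_s,x_t\}$.

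For triples of indices, write $\sigma<\tau$ if $\max\sigma<\min\tau$. In this case no point of the chain of $\sigma$ splits a pair of the chain of $\tau$.

List each chain as a tuple. By Ramsey's theorem, pass to a subsequence on which the following hold.

- The length $n$ of the chain is constant, and so is the way the triple supplies the two entries of $Q_0$ and the endpoint.
- The joint quantifier-free type of the tuples of $\sigma$ and $\tau$ depends only on the order type of $(\sigma,\tau)$.

We now select coordinates $u_n,\dots,u_0$ of these tuples. Let $u_n$ be the endpoint. Suppose $u_{i+1}$ has been selected. For $\sigma<\tau$, the function $\rho(u_{i+1}^\sigma,\cdot)$ has a constant value $\alpha_i$ on $Q_i^\tau$. Since $u_{i+1}^\tau$ splits $Q_i^\tau$, one coordinate $u_i$ of that pair satisfies
$$\beta_i:=\rho(u_{i+1}^\tau,u_i^\tau)\ne\alpha_i.$$

For one of the triples $\tau_0=\{1,2,4\},\{2,3,4\},\{2,4,5\}$ we have $\{u_0^{\tau_0},u_n^{\tau_0}\}=\{x_2,x_4\}$. Put $\tau_t=\tau_0+2t$ and $u_i^t=u_i^{\tau_t}$. Condition (c) of Lemma 3.4 holds. So does (a), because $\tau_s<\tau_t$ whenever $s\le t-2$.

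Condition (b) is clear for $i=n$. If it failed for some $i<n$, homogeneity would give $u_i^0=u_i^2$, and hence $\alpha_i=\beta_i$. So (b) holds too, contradicting Lemma 3.4. ∎

### 3.2 Decompositions

**Definition 3.6.**

(i) A *$k$-rule* on $F$ is a coloring $c:F\to k$ together with a map $g:k\times k\to\mathscr P(I)$. Its *edges* are its exceptions: we write $x\to y$ if $x\ne y$ and $\rho(x,y)\ne g(c(x),c(y))$. Paths and *components*, meaning strongly connected components, refer to these edges.

(ii) The class $\mathcal D(0,k)$ consists of the one-point frames. A finite frame is in $\mathcal D(r+1,k)$ if it has a $k$-rule and a partition into *parts* from $\mathcal D(r,k)$, each assigned a *level* in $\{1,\dots,k\}$, such that every edge between different parts goes to a strictly lower level.

These classes increase with $r$ and $k$.

**Lemma 3.7.** *For each $k$ there is $h$ such that, for every $k$-rule on a member of $\mathcal K$, shortest paths have at most $h$ points and no path meets more than $h$ components.*

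*Proof.* Fix $r\ge1$. We claim that every sufficiently long path $v_0\to v_1\to\cdots$ of distinct points has indices $i$ and $j>i+r$ with
$$v_i\to v_{j+1}\quad\text{and}\quad v_j\to v_{i+1}.$$
By taking an ultraproduct, it suffices to prove this for an infinite path in an admissible frame. Proposition 3.5 gives a cut $Z$ such that $v_i\notin Z$ and $v_{i+1}\in Z$ for infinitely many $i$. Choose two such indices $i$ and $j>i+r$ for which $v_{i+1}$ and $v_{j+1}$ have the same color and lie in the same piece. Neither $v_i$ nor $v_j$ splits that piece, which proves the claim.

The first edge is a shortcut, so shortest paths have at most $h_0$ points, for some $h_0$. Given any path, replace its portion in each component by a shortest path with the same ends. If the result were long enough, the second edge for $r=h_0$ would put more than $h_0$ of its points into one component. This is impossible. ∎

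**Proposition 3.8.** *There are $r$ and $k$ with $\mathcal K\subseteq\mathcal D(r,k)$.*

*Proof.* Let $\operatorname{rk}F$ be the least $n$ with $F\in\mathcal D(n,n)$. Giving each point its own color shows that $\operatorname{rk}F\le|F|$.

Suppose the components of a $k$-rule on $F\in\mathcal K$ have rank at most $n$. Use them as parts, and let the level of a component be the largest number of components met by a path starting in it. With $h$ as in Lemma 3.7, we get
$$\operatorname{rk}F\le\max(n+1,k,h).\tag{1}$$

Assume that there are $F_n\in\mathcal K$ with $\operatorname{rk}F_n\ge n$. Let $G=\prod_DF_n$, with $D$ nonprincipal. Call a subset $\prod_DY_n$ *large* if $\lim_D\operatorname{rk}Y_n=\infty$. Large sets are infinite.

For finite $S\subseteq G$, an *$S$-rule* is a rule on $G$ whose coloring is $x\mapsto(\rho(x,s),\rho(s,x))_{s\in S}$. There are finitely many $S$-rules. Each is definable over $S$ and is induced by rules on the $F_n$ with a fixed number of colors.

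Given a large set $Y$ and an $S$-rule, restrict the inducing rules to the $Y_n$ and choose components of greatest rank. By (1), they induce a large set $Y'\subseteq Y$. By Lemma 3.7, there is a finite path in $G$ from any point of $Y'$ to any other.

Repeat this step to obtain large sets $Y^0\supseteq Y^1\supseteq\cdots$ and distinct points $x_i\in Y^i$. Let $G_0\preceq G$ be the countable Skolem hull of the $x_i$. By bookkeeping, we can arrange that every $S$-rule with $S\subseteq G_0$ is treated at some step.

Proposition 3.5 gives a cut $Z$ of $G_0$ that contains infinitely many $x_i$ and omits infinitely many. Let $S_0$ contain one point of each piece. Let $S_1\subseteq G_0\setminus Z$ contain one representative of each vector $(\rho(x,s))_{s\in S_0}$ with $x\in G_0\setminus Z$. Put $S=S_0\cup S_1$.

If $x\in G_0\setminus Z$ has representative $s\in S_1$, then $\rho(x,y)=\rho(s,y)$ for all $y\in Z$. This value is determined by the $S$-colors of $x$ and $y$. So some $S$-rule has no edge from $G_0\setminus Z$ to $Z$.

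Choose $x_i\notin Z$ and $x_j\in Z$ later than the step that treated this rule. There is a path from $x_i$ to $x_j$ in $G$, and hence in $G_0$. This is a contradiction. ∎

## 4 Proof of the main lemmas

**Definition 4.1.** Let $n\ge1$. A class $\mathcal C$ of finite Kripke frames is *$n$-completable* if the following holds. Whenever $B$ is an ultraproduct of algebras $F^+$ with $F\in\mathcal C$, $\kappa$ is infinite, and $X\subseteq B$ has size at most $\kappa$, some ultrapower of $B$ has a full subalgebra $C\supseteq X$ with $|C|\le\beth_n(\kappa)$.

An ultrapower of such a $B$ is again an ultraproduct of the same algebras.

The two lemmas below correspond to the two ways parts are combined in Definition 3.6. Within a level, we complete the parts separately and take a product. Between levels, we complete the lower level first. Its new sets have new modal images in the higher level, which is completed next. Nothing new comes back, since the lower level sees the higher one only through the colors.

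**Lemma 4.2.** *Let $\mathcal C$ be $n$-completable, and fix $k$. The class of finite frames that have a $k$-rule and a partition into members of $\mathcal C$, with no edges between different parts, is $n$-completable.*

*Proof.* Let $B=\prod_DF_i^+$, $X$ and $\kappa$ be given. We may assume that all the rules use the same map $g$. Let $e_j\in B$, for $j<k$, be induced by the color classes.

*A change of operations.* For a part $P$, let $P^\bullet$ be $P^+$ with an additional operation $\mathsf E$ that sends $0$ to $0$ and everything else to $1$. Put $F_i^\bullet=\prod_PP^\bullet$, the product over the parts of $F_i$, and $B^\bullet=\prod_DF_i^\bullet$. The algebras $B^\bullet$ and $B$ have the same Boolean reduct.

For $b\subseteq F_i$, let $\delta(b)$ be the set of points $x$ such that $b$ meets a part other than that of $x$. Then $\delta(b)\in\{0,1,\neg\mathsf Eb\}$, and
$$\Diamond_ab=\Diamond_a^\bullet b\vee\bigvee\{e_j\wedge\delta(b\wedge e_{j'})\mid a\in g(j,j')\}.$$
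Both facts pass to ultraproducts. So it suffices to find a full subalgebra of an ultrapower of $B^\bullet$, of the required size, that contains $X$ and the $e_j$.

*The full algebra.* For a first-order formula $\phi$ and $\bar b\in B$, let $\|\phi(\bar b)\|\in B$ be induced by the unions of the parts $P$ with $P^\bullet\models\phi(\bar b(i)\cap P)$. Choose a subalgebra $A\le B^\bullet$ of size at most $\kappa$ that contains $X$ and the $e_j$ and is closed under these countably many operations.

Let $E$ be the Boolean algebra $\{b\in B\mid\mathsf Eb=b\}$. Choose a set $Z$ of at most $\kappa$ ultrafilters of $E$ such that each nonzero element of $A\cap E$ belongs to one of them.

Each $z\in Z$ determines an ultrafilter on the set of pairs $(i,P)$. The corresponding ultraproduct $B_z$ of the $P^\bullet$ is a quotient of $B^\bullet$. By Łoś's theorem,
$$B_z\models\phi(\bar b/z)\iff\|\phi(\bar b)\|\in z.\tag{2}$$

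By hypothesis, the image of $A$ lies in a full subalgebra $C_z$ of an ultrapower of $B_z$, with $|C_z|\le\beth_n(\kappa)$. Closure under $\mathsf E$ is automatic, since $\mathsf E$ takes only the values $0$ and $1$ there. The product $C=\prod_{z\in Z}C_z$ is full, and $|C|\le\beth_n(\kappa)^\kappa=\beth_n(\kappa)$. By the choice of $Z$, the natural map $A\to C$ is an embedding.

*The embedding of $C$.* We check (F3). Let $\bar c\in C$ solve a finite system over $A$, and let $\varepsilon(\bar x)$ be the conjunction of its equations. By (2), the element $\|\exists\bar x\,\varepsilon\|$ of $A\cap E$ belongs to every $z\in Z$. So it equals $1$.

Choose distinct $z_1,\dots,z_m\in Z$ such that each inequation holds of $\bar c$ in one of these coordinates. Let $\phi_l$ be the conjunction of $\varepsilon$ and the inequations that hold in coordinate $z_l$. By (2), there are pairwise disjoint $d_l\in z_l$ with $d_l\le\|\exists\bar x\,\phi_l\|$.

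For $D$-almost all $i$, we can now choose a solution of $\phi_l$ on each part contained in $d_l(i)$, and a solution of $\varepsilon$ on every other part. Since each $d_l$ is nonzero, these choices together solve the system in $B^\bullet$. ∎

**Lemma 4.3.** *Let $\mathcal C_1$ be $n_1$-completable and $\mathcal C_2$ be $n_2$-completable, and fix $k$. The class of finite frames that have a $k$-rule and a partition into $F_1\in\mathcal C_1$ and $F_2\in\mathcal C_2$, with no edge from $F_1$ to $F_2$, is $(n_1+n_2)$-completable.*

*Proof.* Let $B$, $X$ and $\kappa$ be given. As a Boolean algebra, $B=B_1\times B_2$, where $B_l$ is the ultraproduct of the algebras $F_l^+$.

Pass to an ultrapower in which $B_1$ has a full subalgebra $C_1$ containing the first components of the members of $X$ and of the color classes. We can take $|C_1|\le\beth_{n_1}(\kappa)$.

Pass to a further ultrapower in which $B_2$ has a full subalgebra $C_2$ containing the second components of the members of $X$ and of all $\Diamond_a(b,0)$ with $b\in C_1$. We can take $|C_2|\le\beth_{n_1+n_2}(\kappa)$.

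By construction, $\Diamond_a(b,0)\in C_1\times C_2$ for $b\in C_1$. For $b\in C_2$, the second component of $\Diamond_a(0,b)$ is in $C_2$. Its first component is a union of color classes of $F_1$, because $\rho$ obeys the rule on $F_1\times F_2$. So it is in $C_1$. By additivity, $C_1\times C_2$ is a full subalgebra containing $X$. ∎

## 5 Applications of the main lemmas

### 5.1 The completion theorem

**Theorem 5.1.** *Let $\mathcal V$ be a locally finite variety of modal algebras. There is $n<\omega$ such that every $A\in\mathcal V$ is contained in a full subalgebra $C$ of an ultrapower of $A$, with $|C|\le\beth_n(|A|+\aleph_0)$. In particular, $A$ and $C$ have the same universal theory, and every locally tabular normal modal logic is strongly neighborhood complete.*

*Proof.* We first show by induction on $r$ that $\mathcal D(r,k)$ is $n$-completable for some $n$. The case $r=0$ is trivial. In a member of $\mathcal D(r+1,k)$, Lemma 4.2 applies to each nonempty level. Lemma 4.3 then adds the levels one at a time, starting with the lowest. There are at most $k$ levels, and in an ultraproduct we may assume that their number is constant.

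By Proposition 3.8, the class $\mathcal K$ of Convention 3.1 is $n$-completable for some $n$. Let $A\in\mathcal V$ be nontrivial, and let $(A_i)_{i\in J}$ be its finite subalgebras. Each is the complex algebra of a member of $\mathcal K$. By local finiteness, some ultrafilter $D$ on $J$ contains all the sets $\{i\mid b\in A_i\}$ with $b\in A$. The diagonal embedding then factors as
$$A\le\prod\nolimits_DA_i\le A^J/D.$$
Apply Definition 4.1 to the middle algebra with $X=A$. The last assertion follows from Proposition 2.2. ∎

**Corollary 5.2.**

(i) *Every locally tabular tense logic, and every locally tabular extension of KB, is strongly Kripke complete.*

(ii) *Every Heyting algebra $H$ of finite depth embeds into the algebra of open sets of a topological space, and that algebra can be chosen to have the same universal theory as $H$.*

*Proof.* (i) Each $\Diamond_a$ has an adjoint, so it preserves all joins of $C$. Hence it comes from a relation.

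(ii) The Boolean envelope $A$ of $H$ is an S4-algebra of the same depth whose open elements form $H$. By (F2), Theorem 5.1 applies to $A$. A full S4-algebra is the interior algebra of a topological space. The open elements of $C$ lie between $H$ and an ultrapower of $H$. ∎

**Corollary 5.3.** *A normal extension $L$ of K4 is locally tabular if and only if all its normal extensions are strongly neighborhood complete.*

*Proof.* One direction is Theorem 5.1. For the other we use the familiar argument for Grz.

Suppose $L$ is not locally tabular. By (F2), and after collapsing clusters, $L$ has finite antisymmetric frames of arbitrarily large depth. Write $\Box^+\phi$ for $\phi\wedge\Box\phi$. The logic $L'\supseteq L$ of these frames contains
$$\Box^+(p\to\neg q\wedge\Diamond q)\wedge\Box^+(q\to\Diamond p)\to\neg p.$$
Let $\Gamma$ consist of the formulas $p_i\to\Diamond p_{i+1}$ and $\neg(p_i\wedge p_j)$ for $i\ne j$. Then $(\Gamma,\{p_0\})$ is $L'$-consistent. In any monotonic neighborhood model of this pair, $p=\bigcup_ip_{2i}$ and $q=\bigcup_ip_{2i+1}$ refute the displayed formula. ∎

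### 5.2 Comparison with canonicity

**Example 5.4.** Kripke frames do not suffice in Theorem 5.1. The argument is a version of the one known for Scott's intermediate logic; see [8].

For $n\geq1$, take points $v_0,\dots,v_n$ that see nothing, points $e_i$ that see exactly $v_i$ and $v_{i+1}$, and a root that sees all other points. The logic of these frames is transitive of depth three. It contains
$$\Box(\Diamond p\to\Box p)\wedge\Diamond\Diamond p\to\Box\Box p.$$
The set
$$\{\Diamond\Diamond p_0,\ \Diamond\Diamond q\}\cup\{\Box(\Diamond p_i\to\Box p_{i+1}),\ \Box\Box\neg(p_i\wedge q)\mid i<\omega\}$$
is finitely satisfiable on these frames. In a Kripke model of the whole set, $p=\bigcup_ip_i$ refutes the axiom. So the logic is not canonical and, by [22], is not determined by a CPL-elementary class. Theorem 5.1 still applies to it.

**Example 5.5.** The number $n$ in Theorem 5.1 cannot be chosen independently of $\mathcal V$.

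Fix $h$. Consider the finite frames $X_0\sqcup\dots\sqcup X_h$ with $X_0\ne\varnothing$ and $X_{j+1}=\mathscr P(X_j)$. Let $R_0$ and $R_1$ be $\ni$ and $\not\ni$ from each $X_{j+1}$ to $X_j$, and add the universal diamond $\mathsf E$. Their logic is locally tabular by (F1), since a generated subalgebra can be computed on $X_0,\dots,X_h$ in turn.

Each $X_j$ is defined by a variable-free formula $\lambda_j$. Put $t_j(p)=\lambda_{j+1}\wedge\Box_0p\wedge\Box_1\neg p$ for $j<h$. The logic contains
$$\mathsf E\,t_j(p)\qquad\text{and}\qquad t_j(p)\wedge t_j(q)\to\neg\mathsf E(\lambda_j\wedge\neg(p\leftrightarrow q)).$$

In any neighborhood frame for this logic, $\mathsf E$ obeys S5 and so comes from an equivalence relation. If an equivalence class has $\kappa$ points satisfying $\lambda_j$, the two formulas give it at least $2^\kappa$ points satisfying $\lambda_{j+1}$. Hence the consistent set
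$$\{\mathsf E(\lambda_0\wedge p_i\wedge\textstyle\bigwedge_{l<i}\neg p_l)\mid i<\omega\}$$
needs at least $\beth_h$ worlds. For $h\ge2$, this exceeds the number of maximal consistent sets in a countable language. So the logic is not neighborhood canonical in the sense of [19, 20].

## 6 Limits of the completion theorem

Both counterexamples use a tower of cycles, with two commuting maps from the subsets of each cycle to those of the one below. Finitely many generators can activate only boundedly many levels, which gives local finiteness. In a completion, however, (F4) applies to all levels at once and disconnects a cycle.

### 6.1 Heyting algebras

**Theorem 6.1.** *There is a locally finite variety of Heyting algebras with a countable member that embeds into no complete member.*

*Proof.* For $h,N\ge1$, define a poset $P(h,N)$ with levels $j=0,\dots,h$. Level $j$ has *active* points $a(j,i)$ and points $b(j,i)$, for $i\in\mathbb Z_{3N}$, and three points $c(j,1),c(j,2),c(j,3)$. The order is generated by
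$$c(j,1)<c(j,2)<c(j,3)<b(j,i)$$
and, for $j<h$ and $y\in\{a(j,i),b(j,i)\}$, by
$$y<a(j+1,i),\qquad y<a(j+1,i+1),\qquad y<c(j+1,1).$$
Thus each $c(j,l)$ lies below all points of higher level. The same is true of $a(j,i)$ and $b(j,i)$, except that they lie below only two active points of level $j+1$, their *active covers*. Let $\mathcal H$ be the variety generated by the upset algebras $\operatorname{Up}P(h,N)$.

*Local finiteness.* A nonempty upset whose lowest level is $j$ contains all levels from $j+2$ on. Given $k$ upsets, mark the levels $j$ and $j+1$ of each nonempty one. On a maximal run of unmarked levels, membership in each generator is constant.

If $j$ is the highest level of such a run, identify $a(j,i)$ with $b(j,i)$ for each $i$, and put all other points of the run into one class. Equivalent points see the same classes. So the upsets that are unions of classes form a subalgebra containing the generators. A chain meets at most four classes in each marked level and two in each run. The depth of this subalgebra is therefore bounded in terms of $k$. By (F2) and (F1), $\mathcal H$ is locally finite.

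*The algebra.* Let $A=\prod_D\operatorname{Up}P(N,N)$, with $D$ nonprincipal. For $j<\omega$ and $\epsilon\in\mathbb Z_3$, define the following elements coordinatewise:
$$\begin{aligned}
e_j&=\{\text{points of level}>j\},& d_j&=e_j\cup\{a(j,i)\mid i\in\mathbb Z_{3N}\},\\
d_j^\epsilon&=e_j\cup\{a(j,i)\mid i\equiv\epsilon \bmod 3\},& z&=P(N,N)\setminus\{c(0,1)\},\\
l_j&=e_j\cup\{a(j,i)\mid0\le i\le j\},& u_j&=d_j\setminus\{a(j,N+i)\mid0\le i\le j\}.
\end{aligned}$$
For $\delta\in\{0,1\}$, define a monotonic polynomial from $[e_{j+1},d_{j+1}]$ to $[e_j,d_j]$ by
$$\sigma_j^\delta(x)=e_j\vee\bigvee_{\epsilon\in\mathbb Z_3}\bigl(d_j^\epsilon\wedge(d_{j+1}^{\epsilon+\delta}\to x)\bigr).$$
In the finite posets, $a(j,i)\in\sigma_j^\delta(x)$ if and only if $a(j+1,i+\delta)\in x$. So in $A$ we have
$$l_j\le\sigma_j^\delta(l_{j+1})\le\sigma_j^\delta(u_{j+1})\le u_j.\tag{3}$$

We claim that every $C\in\mathcal H$ containing $A$ satisfies, for $x$ in the appropriate interval,
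$$\sigma_j^1\sigma_{j+1}^1\sigma_{j+2}^0(x)=\sigma_j^1\sigma_{j+1}^0\sigma_{j+2}^1(x),\tag{4}$$
$$\bigl(\sigma_2^1\sigma_3^1(x)\to\sigma_2^1\sigma_3^0(x)\bigr)\le z\vee(d_4\to x)\vee(x\to e_4).\tag{5}$$

*Reduction to finite posets.* Let $Q_m$ be $P(m,1)$ with a new top point. For $N>m$, reduce $i$ modulo $3$ and send all levels above $m$ to the top. This is a surjective bounded morphism $P(N,N)\to Q_m$. So $\operatorname{Up}Q_m$ is a subalgebra of $A$. It contains the coefficients of (4) when $m=j+3$, and those of (5) when $m=4$.

Let $\Delta$ be the conjunction of equivalences describing the operation tables of $\operatorname{Up}Q_m$, as in a Jankov formula. If $\Delta$ holds at $r\in P(h,N)$, its variables are interpreted on ${\uparrow}r$ as inverse images under a bounded morphism $f:{\uparrow}r\to Q_m$. It suffices to verify (4) and (5) at $r$ for every such $f$. Indeed, $\Delta$ then implies them in the logic of $\mathcal H$, and $\Delta$ has value $1$ in $C$.

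Fix such an $f$. Call $y\ge r$ a *$j$-point with label $\epsilon$* if $f(y)=a(j,\epsilon)$. Suppose that $f(r)$ has level less than $j$. We make three observations.

(i) *If $j\le m$, the $j$-points are active and lie on a single level.*

The chain $c(j,1)<c(j,2)<c(j,3)$ lifts along $f$ to a chain incomparable with every $j$-point. Now let $W_J$ be the set of points $a(J,i)$, $b(J,i)$ and $a(J+1,i)$ of $P(h,N)$. It contains no three-element chain. It contains every point incomparable with a given nonactive point of level $J$. It also contains every point incomparable with both of two active points of levels $J<J'$. This proves (i).

(ii) *If $j<m$ and $y$ is a $j$-point with label $\epsilon$, the $(j+1)$-points above $y$ are exactly its two active covers. Their labels are $\epsilon$ and $\epsilon+1$.*

Both labels occur above $y$, since $f$ is a bounded morphism. Suppose a $(j+1)$-point $v>y$ is not an active cover of $y$. Then some $c$-point $w$ satisfies $y<w<v$. Since $f(v)$ covers $f(y)$, we have $f(w)\in\{f(y),f(v)\}$, contrary to (i).

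Write $y^\delta$ for the cover with label $\epsilon+\delta$. Then $y\in\sigma_j^\delta(x)$ if and only if $y^\delta\in x$.

(iii) *If $j+2\le m$ and $y$ is a $j$-point, then $y^{01}=y^{10}$.*

The points $y^0$ and $y^1$ have a common active cover. Its label lies in $\{\epsilon,\epsilon+1\}\cap\{\epsilon+1,\epsilon+2\}$, so it is $\epsilon+1$. In particular, the consecutive active points $y^{00},y^{01},y^{11}$ have distinct labels.

*Proof of (4).* If $r$ is not a $j$-point, each side contains $r$ exactly when $r\in e_j$. If $r$ is a $j$-point, apply (iii) to all the $(j+1)$-points.

*Proof of (5).* We may assume $r\notin z$, so $f(r)=c(0,1)$. Let $1\le j\le4$. There are at least three $j$-points, all on one level $J$. Hence $r$ lies below every $b(J-1,i)$.

Suppose $w=b(J-1,i)$ lies below a $j$-point $v$. Then $f(w)<f(v)$ by (i), so $f(w)$ lies below at least two active points of level $j$. Hence both active covers of $w$ are $j$-points. Going around the cycle, we see that all active points of level $J$ are $j$-points.

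By (iii), for $j=3,4$ any three consecutive $j$-points have distinct labels. So the labels increase by one along one orientation of the cycle. It follows that $y\mapsto y^1$ maps the $2$-points onto the $3$-points. It also follows that the pairs $(y^0,y^1)$, for $3$-points $y$, form a directed cycle through all the $4$-points.

If $r$ belongs to the left side of (5), then $y^1\in x$ implies $y^0\in x$ for every $3$-point $y$. So $x$ contains all the $4$-points or none of them. This proves (5).

*The contradiction.* Suppose $C$ is complete. By (3), the formulas
$$(Sx)_j=\sigma_j^0(x_{j+1}),\qquad(Tx)_j=\sigma_j^1(x_{j+1})$$
define monotonic maps on the complete lattice $\prod_{j<\omega}[l_j,u_j]$, with the intervals taken in $C$. By (4), $T$ commutes with $TS$. By (F4), the least fixed point $x$ of $T$ satisfies $TTx=x\le TSx$.

Reading this at coordinate $2$ and using (5), we get
$$1=z\vee(d_4\to u_4)\vee(l_4\to e_4).$$
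This fails in $A$, since $c(0,1)$ belongs to none of the three sets. The argument uses only a countable subalgebra of $A$. ∎

### 6.2 Monotonic modal logics

**Theorem 6.2.** *There is a locally finite variety of BAMs with one operation that is not closed under completions. Hence some locally tabular monotonic logic is not strongly neighborhood complete.*

*Proof.* For $N\ge2$, let $F_N=X\sqcup M$, where
$$X=\{*\}\cup(\{0,\dots,N\}\times\mathbb Z_{3N}),\qquad M=\{m_j^\delta\mid j<N,\ \delta\in\{0,1\}\}.$$
We call the points of $M$ *markers* and identify them with their singletons. Define $\Box$ as follows.

- $\Box\varnothing=\varnothing$, and $\Box P=M$ for nonempty $P\subseteq X$.
- If $P\cap M=\{m_j^\delta\}$, then $\Box P$ is $M\cup\{(j,i)\mid(j+1,i+\delta)\in P\}$, with $*$ added when $\delta=1$.
- If $|P\cap M|\ge2$, then $\Box P=F_N$.

This operation is monotonic. Let $\mathcal W$ be the variety generated by the $F_N^+$.

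*Local finiteness.* Start with the Boolean algebra generated by $k$ sets, $M$ and $\{*\}$. It contains at most $2^k$ single markers. Treat these markers $m_j^\delta$ in decreasing order of $j$. For each, adjoin the sets $\{(j,i)\mid(j+1,i+\delta)\in P\}$ for all $P$ obtained so far. Such a step changes neither the trace of the algebra on $M$ nor its traces on higher levels. So the final algebra is closed under $\Box$, and its size is bounded in terms of $k$. Now apply (F1).

*Definability.* The following hold in every $F_N^+$.

- $X$ is the only $x\ne0$ with $\Box x=\neg x$.
- The markers are the elements $m$ with $0\ne m\le\neg X$ and $\Box m\ne1$.
- A marker $m$ has $\delta=0$ if and only if $\Box m=\neg X$.
- The level of a marker $m'$ is one more than that of $m$ if and only if $\Box(m\vee(X\wedge\Box(m'\vee X)))\ne\Box m$.

So a single quantifier-free formula $\theta$ defines the tuples $(X,m_j^0,m_j^1,m_{j+1}^0,m_{j+1}^1)$. Put
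$$d_j=X\wedge\Box(m_j^0\vee X),\qquad\sigma_j^\delta(p)=d_j\wedge\Box(m_j^\delta\vee(p\wedge X)).$$
Thus $d_j$ is level $j$. Every $F_N^+$ satisfies the universal sentence saying that $\theta$ implies, for all $p$,
$$\sigma_j^0\sigma_{j+1}^1(p)=\sigma_j^1\sigma_{j+1}^0(p),\tag{6}$$
$$\sigma_j^1(p)\le\sigma_j^0(p)\implies p\wedge d_{j+1}\in\{0,d_{j+1}\}.\tag{7}$$

*The contradiction.* Let $A$ be a nonprincipal ultraproduct of the $F_N^+$, and suppose $A\le C\in\mathcal W$ with $C$ complete. Since $\Box\Box P=F_N$ for all $P\ne\varnothing$, subalgebras of ultraproducts of the $F_N^+$ are simple. By Jónsson's lemma [11], each subdirectly irreducible member of $\mathcal W$ is a homomorphic image of such a subalgebra, and hence is isomorphic to one.

The simple algebra $A$ embeds into each subdirectly irreducible quotient of $C$. So (6) and (7) hold in each such quotient, with the parameters taken from $A$. In particular, (6) holds in $C$.

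In $A$, let $l_j=\{(j,i)\mid0\le i\le j\}$ and $u_j=d_j\setminus\{(j,N+i)\mid0\le i\le j\}$. Then (3) holds, and we define $S$ and $T$ on $\prod_j[l_j,u_j]$ as before. They commute by (6). By (F4), some $x$ satisfies $Tx=x\le Sx$. In any subdirectly irreducible quotient of $C$, (7) now gives $x_1\in\{0,d_1\}$. This contradicts $0<l_1\le x_1\le u_1<d_1$. ∎

## 7 Open questions

Fine's theorem and Theorem 5.1 give strong completeness under incomparable hypotheses. Is there a natural common generalization? One possibility is to require elementarity only within the levels of a decomposition.

For Heyting algebras, finite depth suffices and local finiteness does not. The posets in Theorem 6.1 have unbounded width. We do not know whether every locally finite variety of Heyting algebras of finite width is closed under completions.
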